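\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CH}{\textup{\textsc{CH-OPT}}}
\newcommand{\GL}{\textup{\textsc{GL-OPT}}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\IMA}{\textup{IMA}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Optimal Regret for Multi-channel Autobidding\\ with Budget and ROI Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

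\begin{document}
\maketitle

\begin{abstract}
An advertiser who buys impressions through $M$ autobidding channels hands each channel a budget and sees only the conversion and spend that come back. Deng, Golrezaei, Jaillet, Liang and Mirrokni (2023) asked how to learn these budgets under a global budget and a global return-on-investment (ROI) constraint. Assuming that channels exhaust their budgets, they obtained regret of order $T^{2/3}$ over $T$ periods, or accuracy $T^{-1/3}$. We show that the minimax regret is $\Theta(M\min\{T,\sqrt T/\zeta\})$, where $\zeta$ is the normalized slack of the ROI constraint. The upper and lower bounds match up to absolute constants, with no logarithmic factor, and the lower bound holds even under full information. Our algorithm does not know $\zeta$, respects the budget in every period, and allows arbitrary distributions of values and costs. Finally, we show that the assumption on spending cannot be dropped. When channels may underspend, the minimax regret in $T$ is $T^{3/5}$, up to a factor $\log T$.
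\end{abstract}

\section{Introduction}

A digital campaign usually runs on several platforms, or \emph{channels}, at once. Each channel bids in its own auctions for the advertiser, who influences it through a few settings. The most important of these is the channel's budget. The advertiser's financial targets, however, concern the whole campaign: total spend is capped, and total conversion must be at least a given multiple of total spend. Since she does not know how the channels turn money into conversion, she has to experiment with the split of her budget, and she pays for every experiment.

\citet{deng2023} formalized this problem and proposed the algorithm SGD-UCB. Their main learning result (Theorem 4.6 there) is a regret bound of order $T^{2/3}$, which gives a budget profile with accuracy $T^{-1/3}$. The bound hides logarithmic factors and constants that depend on the finite support of the auction data. It also assumes that every channel spends the whole budget it receives. This leaves two questions.
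\begin{quote}\itshape
What is the exact cost of learning per-channel budgets? And how does this cost change when channels can underspend?
\end{quote}

\subsection{Main contributions}

\paragraph{1. An algorithm with optimal regret.}
Let $\bar V$ bound the conversion of one channel in one period, and let $\zeta M\bar V$ be the largest attainable ROI surplus. Under the spending assumption of \citet{deng2023}, Theorem~\ref{thm:main} gives regret $O(M\bar V\sqrt T/\zeta)$ and accuracy $O(M\bar V/(\zeta\sqrt T))$, with absolute constants. The budget holds in each single period. The ROI constraint holds in expectation once $T$ exceeds a constant times $\zeta^{-2}$. Under their remaining assumptions, and for large $T$, it holds with probability one at all times.

\paragraph{2. A matching lower bound.}
Theorem~\ref{thm:lower} shows that the dependence on $T$, $M$ and $\zeta$ is optimal, even for an advertiser who observes every auction. In the worst case, bandit feedback therefore costs only a constant factor.

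\paragraph{3. Channels that underspend.}
One would like the rate $\sqrt T$ with no assumption on spending. This is impossible: Theorem~\ref{thm:underlower} gives a lower bound $\Omega(T^{3/5})$. Theorem~\ref{thm:underupper} gives an upper bound $O(T^{3/5}\log T)$, so the exponent $2/3$ can be improved even in this larger model.

\paragraph{4. The benchmark.}
\citet{deng2023} state their guarantee against the value of optimizing over individual auctions. Section~\ref{sec:bench} shows that this value can be unattainable when channels enforce budgets in every realization. We therefore compete with the best budget profile, which is also the benchmark that their analysis uses. When channels enforce budgets on average, our guarantee does hold against the auction-level optimum.

\subsection{Related works}

\paragraph{Autobidding.}
Value maximization under budget and ROI constraints was formulated by \citet{aggarwal2019}. The closest work to ours is \citet{deng2023}, and we know of no later improvement of its rate for this problem. \citet{avadhanula2021} learn bids on several platforms under a budget, with regret exponent $2/3$ for continuous bids. \citet{aggarwal2025} bound the number of noiseless queries needed to optimize across platforms.

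\paragraph{Budget and ROI management.}
Primal--dual learning under both constraints is studied by \citet{feng2022} and \citet{castiglioni2023}, among others. We borrow from \citet{feng2022} the idea of first accumulating an ROI surplus, and from \citet{deng2023} the use of very small budgets as a safe action. For splitting one budget among tasks, \citet{fontaine2020} assume noisy gradients, and \citet{achddou2022} observe only the total return. \citet{bachoc2025} assume that the response curves are known up to scale. Their $\Omega(M\sqrt T)$ lower bound, like ours, arranges tasks in pairs.

\paragraph{Online optimization.}
Bandit convex optimization over a known set admits regret $\sqrt T$ times logarithmic factors and a polynomial in the dimension $d$ \citep{agarwal2011,bubeck2021}. The best adversarial bound is $\widetilde O(d^{3/2}\sqrt T)$ \citep{bakhtiari2026}, and $d^{4/3}\sqrt T$ is necessary in general \citep{rajaraman2026}. It is natural to expect $\sqrt T\,\mathrm{polylog}(T)$ for our problem from combining such algorithms with Lagrangian methods. Our aim is the exact order. The logarithmic factors are an obstacle already in one dimension, where \citet{carpentier2026} recently removed them for the error of the final point. See \citet{breuer2026} for instance-dependent results in one dimension. We remove the logarithms for cumulative regret, with many channels and coupling constraints.

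Several of our tools are known. They include gradient estimation by smoothing \citep{flaxman2005}, barrier regularization \citep{abernethy2008}, and adapting both the location and the spread of the sampling distribution \citep{lattimore2023}. Comparing with a distribution spread between the current mean and the optimum comes from the one-dimensional kernel of \citet{bubeck2021}. Our coupling of the channels is the joint mixability construction for elliptical laws; see \citet{wang2016}. The new ingredient is a restart scheme whose potential controls the optimality gap and the exploration widths together.

\section{Preliminaries}\label{sec:model}

\textbf{Channels.} We use the model of \citet{deng2023}, without requiring finite support. There are $M$ channels, a budget $\rho\in(0,\infty)$ per period, and a target ROI $\gamma>0$. In period $t\in[T]$ the advertiser submits budgets $\bm\rho_t=(\rho_{j,t})_{j\in[M]}\in[0,\rho]^M$. Channel $j$ faces finitely many auctions with nonnegative values and costs $\bm z_{j,t}=(\bm v_{j,t},\bm d_{j,t})$. The data $\bm z_t=(\bm z_{j,t})_j$ are drawn i.i.d.\ over periods from an unknown distribution. Given budget $x$, the channel solves a fractional knapsack problem:
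\[
V_j(x;\bm z_j)=\max\{\bm v_j^\top\bm f:\ \bm d_j^\top\bm f\le x,\ \bm 0\le\bm f\le\bm 1\},
\qquad D_j(x;\bm z_j)=\min\{x,A_j(\bm z_j)\}.
\]
Here $V_j$ is the conversion, $D_j$ is the spend, and $A_j$ is the total cost of the impressions with positive value. Conversions lie in $[0,\bar V]$ for a known $\bar V$. The advertiser observes only $V_j(\rho_{j,t};\bm z_{j,t})$ and $D_j(\rho_{j,t};\bm z_{j,t})$ for each $j$. The expectations $V_j(x)$ and $D_j(x)$ are continuous, nondecreasing and concave.

\textbf{The advertiser's problem.} The value of the best budget profile is
\begin{equation}\label{eq:ch}
\CH=\max_{\bm x\in[0,\rho]^M}\Big\{\sum_jV_j(x_j):\ \sum_jV_j(x_j)\ge\gamma\sum_jD_j(x_j),\ \ \sum_jD_j(x_j)\le\rho\Big\}.
\end{equation}
Let $\hat V_t$ and $\hat D_t$ be the total conversion and spend in period $t$, and let $\hat S_t=\hat V_t-\gamma\hat D_t$ be the \emph{ROI surplus}. The regret is
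\[
\Reg(T)=T\cdot\CH-\E\sum_{t\le T}\hat V_t .
\]
The ROI constraint \emph{holds in expectation} if $\E\sum_{t\le T}\hat S_t\ge0$. The \emph{margin} of an instance is
\[
\zeta=\frac1{M\bar V}\max_{\bm x\in[0,\rho]^M}\Big\{\sum_j\big(V_j(x_j)-\gamma D_j(x_j)\big):\ \sum_jD_j(x_j)\le\rho\Big\}\in[0,1].
\]

\textbf{Assumptions.} The first assumption below is Assumption 4.1 of \citet{deng2023}. We use it in Sections~\ref{sec:alg} and~\ref{sec:lower}, and drop it in Section~\ref{sec:under}.
\begin{assumption}[Budgets are exhausted]\label{ass:bind}
Almost surely, $D_j(x;\bm z_j)=x$ for all $j$ and all $x\in[0,\rho]$.
\end{assumption}
The second is needed only to enforce the ROI constraint with probability one.
\begin{assumption}[Small budgets are safe]\label{ass:safe}
There are unknown $\beta,\tilde\rho>0$ such that, almost surely, $V_j(x;\bm z_j)\ge(\gamma+\beta)x$ for all $j$ and all $x\le\tilde\rho$.
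\end{assumption}
It implies $\zeta>0$. It follows from the other hypotheses of \citet{deng2023}, namely that the support is finite and that in every realization each channel has an impression with $v>\gamma d$.

Write $V(\bm x)=\sum_jV_j(x_j)$, $B(\bm x)=\sum_jx_j$, $S=V-\gamma B$, and $\cX=\{\bm x\ge\bm0:B(\bm x)\le\rho\}$. Under Assumption~\ref{ass:bind}, problem \eqref{eq:ch} is the convex program
\begin{equation}\label{eq:convex}
\max\{V(\bm x):\ \bm x\in\cX,\ S(\bm x)\ge0\}.
\end{equation}

\section{On the benchmark attainable with per-channel budgets}\label{sec:bench}

Let $\GL$ be the largest expected conversion of an advertiser who chooses the purchased fractions $\bm f_j$ herself, as functions of $\bm z$, and meets both constraints in expectation. Theorem 3.3 of \citet{deng2023} asserts that $\GL=\CH$. Its proof treats the optimal purchase for $\GL$ as feasible for a channel in each realization, although that purchase meets the channel's budget only on average. The two values can in fact differ.

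Say that channel $j$ \emph{paces on average} if, given budget $x$, it chooses $\bm f_j(\cdot)$ to maximize $\E[\bm v_j^\top\bm f_j(\bm z_j)]$ subject to $\E[\bm d_j^\top\bm f_j(\bm z_j)]\le x$. For such a channel, $V_j(x)$ denotes this maximum.

\begin{proposition}[The two benchmarks]\label{prop:bench}
\textup{(a)} There is an instance with finite support, satisfying Assumptions~\ref{ass:bind} and~\ref{ass:safe}, in which $\GL=2$ but no policy has expected conversion above $\CH=3/2$ in any period.
\textup{(b)} If the support is finite and all channels pace on average, then each $V_j$ is continuous and concave, and the value of \eqref{eq:convex} is $\GL$.
\end{proposition}
The proof is in Appendix~\ref{app:bench}. By (a), sublinear regret against $\GL$ is impossible in the model of Section~\ref{sec:model}. We return to (b) in Section~\ref{sec:disc}.

\section{An optimal algorithm for per-channel budgets under bandit feedback}\label{sec:alg}

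This section works under Assumption~\ref{ass:bind}. We rescale values so that $\bar V=1$. We also replace $\rho$ by $\min\{\rho,M/\gamma\}$. This changes neither $\CH$ nor $\zeta$, because $S(\bm x)\ge0$ forces $B(\bm x)\le M/\gamma$. For budgets in $\cX$ we then have $0\le\hat V_t\le M$ and $-M\le-\gamma\rho\le\hat S_t\le M$.

Our basic procedure takes a weight $\alpha\in[0,1]$ and a closed interval $\Lambda\subseteq[0,1]$, and solves
\begin{equation}\label{eq:saddle}
P^*=\max_{\bm x\in\cX}\min_{\lambda\in\Lambda}L(\bm x,\lambda),\qquad L(\bm x,\lambda)=\alpha V(\bm x)+\lambda S(\bm x).
\end{equation}
We will use it twice: once to maximize the surplus, and once to maximize conversion with a penalty on ROI deficits. Fix a maximizer $\bm x^*$ of \eqref{eq:saddle}, and put $\hat L_t(\lambda)=\alpha\hat V_t+\lambda\hat S_t$.

\subsection{Optimizing per-channel budgets with interval mirror ascent}

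The procedure keeps an interval $[a_j,b_j]$ of budgets for each channel. We call $\bm q=(\bm a,\bm b)$ a \emph{box}, with center $\bm c=(\bm a+\bm b)/2$ and half-widths $\bm\sigma=(\bm b-\bm a)/2$. The admissible boxes form the polytope
\[
\cQ=\Big\{(\bm a,\bm b):\ \bm0\le\bm a\le\bm b,\quad\sum_j\frac{a_j+b_j}2\le\rho,\quad b_j+\sum_{i\ne j}a_i\le\rho\ \text{ for all }j\Big\}.
\]
Let $U$ have density $30s^2(1-s)^2$ on $[0,1]$. We extend our functions to boxes by
\[
V(\bm q)=\sum_j\E\,V_j\big(a_j+U(b_j-a_j)\big),\qquad B(\bm q)=B(\bm c),\qquad S=V-\gamma B,\qquad L=\alpha V+\lambda S .
\]
For fixed $U$ the argument of $V_j$ is linear in $\bm q$, so $L(\cdot,\lambda)$ is concave on $\cQ$. Jensen's inequality gives $L(\bm q,\lambda)\le L(\bm c,\lambda)$, and $\bm c\in\cX$.

\begin{lemma}[Sampling from a box]\label{lem:sample}
Let $\bm q\in\cQ$ have positive half-widths.
\begin{enumerate}
\item[\textup{(a)}] One can draw $\bm\rho$ so that $\bm\rho\in\cX$ always and each $\rho_j$ has the law of $a_j+U(b_j-a_j)$.
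\item[\textup{(b)}] Let $Y_j$ be the conversion that channel $j$ then reports, and set
\[
h_j^-=(1-Y_j)\Big(\frac5{b_j-a_j}-\frac2{\rho_j-a_j}\Big),\qquad
h_j^+=(1-Y_j)\Big(\frac5{b_j-a_j}-\frac2{b_j-\rho_j}\Big).
\]
Then $\E h_j^-=-\partial V(\bm q)/\partial a_j$ and $\E h_j^+=\partial V(\bm q)/\partial b_j$. Moreover, $(b_j-a_j)h_j^\pm\le3$ and $(b_j-a_j)^2\,\E[(h_j^\pm)^2]\le15$.
\end{enumerate}
\end{lemma}

The procedure runs in epochs. During an epoch the center $\bm c$ of the starting box is held fixed, and a vector of offsets $\bm u=(\bm u^-,\bm u^+)\in\R^{2M}$ stands for the box $(\bm c-\bm u^-,\bm c+\bm u^+)$. Let $\cU$ be the set of strictly positive offsets whose box lies in $\cQ$. We update the offsets by mirror ascent with the Bregman divergence of $-\sum_i\log u_i$,
\[
\Delta(\bm y,\bm u)=\sum_{i=1}^{2M}\Big(\frac{y_i}{u_i}-1-\log\frac{y_i}{u_i}\Big)\ge0 .
\]
Algorithm~\ref{alg:ima} gives the details. The minimizer in line 5 exists and is unique, because $\cU$ is bounded and the objective is strictly convex and blows up as any offset tends to zero. Finding it is a convex program with $2M$ variables and $O(M)$ linear constraints.

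\begin{algorithm}[ht]
\caption{Interval mirror ascent, $\IMA(\alpha,\Lambda)$}\label{alg:ima}
\small
\begin{algorithmic}[1]
\State Set $\bm q_1=(\bm0,\frac\rho M\bm1)$ and $n_1=7$.
\For{epochs $k=1,2,\dots$}
\State Let $\bm c,\bm\sigma$ be the center and half-widths of $\bm q_k$. Set $\eta=\frac1{12\sqrt{n_k}}$, $\bm w_1=128(\bm\sigma,\bm\sigma)$, $\lambda_1=\min\Lambda$.
\For{$t=1,\dots,n_k$}
\State Set $\bm u_t=\argmin_{\bm u\in\cU}\{\Delta(\bm u,\bm w_t)+\eta\lambda_t\gamma B(\bm u)\}$.
\State Submit budgets drawn from the box $\bm u_t$ as in Lemma~\ref{lem:sample}. Set $\bm g_t=(\alpha+\lambda_t)(\bm h^-,\bm h^+)$.
\State Set $w_{t+1,i}=u_{t,i}/(1-\eta u_{t,i}g_{t,i})$ for all $i$. Let $\lambda_{t+1}$ be the projection of $\lambda_t-\eta\hat S_t/M$ onto $\Lambda$.
\EndFor
\State Let $\bm q_{k+1}$ be the box with offsets $\frac1{n_k}\sum_t\bm u_t$. Set $n_{k+1}=\lfloor8n_k/7\rfloor$.
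\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analyzing interval mirror ascent}

A single run of mirror ascent would pay a logarithmic factor for shrinking the intervals from their initial to their final width. We avoid this by asking each epoch for only a constant factor of progress, from intervals that already have about the right width. We track two quantities:
\[
G(\bm q)=P^*-\min_{\lambda\in\Lambda}L(\bm q,\lambda)\ge0,\qquad
\Psi(\bm q)=\sum_j\frac{|x_j^*-c_j|}{\sigma_j}.
\]
The first is the optimality gap. The second is large when the intervals are too narrow for their distance from the optimum. The next lemma finds a box that closes a quarter of the gap and is close to $\bm w_1$. Widening the intervals in line 3 is what makes the coefficient of $\Psi$ small.

\begin{lemma}[A nearby better box]\label{lem:comp}
In epoch $k$, let $\bm y=\frac12(\bm\sigma,\bm\sigma)+\frac12\big((\bm c-\bm x^*)_+,(\bm x^*-\bm c)_+\big)$. Then $\bm y\in\cU$,
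\[
\min_{\lambda\in\Lambda}L(\bm y,\lambda)\ge P^*-\tfrac34G(\bm q_k),\qquad\text{and}\qquad
\Delta(\bm y,\bm w_1)\le\tfrac1{256}\Psi(\bm q_k)+12M .
\]
\end{lemma}

The mirror ascent inequality against $\bm y$ has two uses. It bounds the new gap. It also bounds the divergence of $\bm y$ from every iterate, which prevents the new intervals from being too narrow. Together these give a contraction for the potential
\[
W_k=n_kG(\bm q_k)+\tfrac1{16}\sqrt{n_k}\,\Psi(\bm q_k).
\]
Below, stopping times may refer to any filtration to which the run is adapted, provided that the draws of each new step are independent of the past.

\begin{lemma}[Progress in one epoch]\label{lem:epoch}
Condition on the history at the start of epoch $k$. For every stopping time $\tau\le n_k$ of that epoch,
\[
\E\Big[\tau P^*-\min_{\lambda\in\Lambda}\sum_{t\le\tau}\hat L_t(\lambda)\Big]\le\tfrac34W_k+156M\sqrt{n_k}.
\]
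Moreover, $\E W_{k+1}\le\frac{13}{14}W_k+200M\sqrt{n_k}$.
\end{lemma}

\begin{proposition}[Guarantee at any stopping time]\label{prop:ima}
There is an absolute constant $C_0\ge1$ such that, for every bounded stopping time $N$, the first $N$ steps of $\IMA(\alpha,\Lambda)$ satisfy
\[
\E\Big[NP^*-\min_{\lambda\in\Lambda}\sum_{t\le N}\hat L_t(\lambda)\Big]\le C_0M\,\E\sqrt N .
\]
\end{proposition}

\begin{remark}
The proof uses only that each observation lies in $[0,1]$ and has a continuous concave mean. With $\alpha=1$ and $\Lambda=\{0\}$ it gives regret $O(M\sqrt T)$, for all $T$ simultaneously, for splitting a budget among $M$ unknown concave returns. For $M=1$ this is cumulative regret $O(\sqrt T)$ for one-dimensional stochastic convex bandits with bounded observations.
\end{remark}

\subsection{Enforcing the ROI constraint}

Algorithm~\ref{alg:main} first earns a reserve of surplus, and then lets the penalized procedure draw on it. The time needed to earn the reserve estimates $1/\zeta$, and so tells us how to set the penalty.

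\begin{algorithm}[ht]
\caption{Reserve and spend}\label{alg:main}
\small
\begin{algorithmic}[1]
\State Set $H=16C_0M\sqrt T$. Repeat the following cycle, stopping at once when period $T$ is over.
\State Open an account $Q=0$. After each period of the cycle, add $\hat S_t$ to $Q$.
\State \textbf{Reserve.} Run a fresh copy of $\IMA(0,\{1\})$ until $Q\ge2H$. Let $\tau$ be the number of steps it took.
\Statex \emph{Safe version only:} while $Q<\gamma\rho$, pause this copy and give each channel $\underline\rho=\rho/(M\log T)$.
\State \textbf{Spend.} Run a fresh copy of $\IMA\big(H/(4M\tau),[0,1]\big)$ until $Q<H$.
\end{algorithmic}
\end{algorithm}

We state the main result in the original units. All proofs for this section are in Appendix~\ref{app:alg}.

\begin{theorem}[Optimal regret]\label{thm:main}
Suppose that Assumption~\ref{ass:bind} holds and $\zeta>0$. There is an absolute constant $C$ such that Algorithm~\ref{alg:main}, given only $M,T,\rho,\gamma$ and $\bar V$, has the following properties.
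\begin{enumerate}
\item[\textup{(i)}] In every period, $\sum_j\rho_{j,t}\le\rho$.
\item[\textup{(ii)}] For every $T$, the regret and the average profile $\bar{\bm\rho}=\frac1T\sum_t\bm\rho_t$ satisfy
\[
\Reg(T)\le\frac{CM\bar V\sqrt T}{\zeta},\qquad\CH-\E V(\bar{\bm\rho})\le\frac{CM\bar V}{\zeta\sqrt T}.
\]
\item[\textup{(iii)}] If $T\ge(C/\zeta)^2$, then the ROI constraint holds in expectation, and $\E S(\bar{\bm\rho})\ge0$.
\item[\textup{(iv)}] Suppose that Assumption~\ref{ass:safe} also holds. For all $T$ above an instance-dependent threshold, the safe version satisfies \textup{(i)--(iii)}, and almost surely $\sum_{s\le t}\hat S_s\ge0$ for all $t\le T$.
\end{enumerate}
\end{theorem}

\section{A matching lower bound}\label{sec:lower}

Mistakes in ranking the channels cost conversion of order $M\bar V/\sqrt T$ per period. They also create an ROI deficit, and repairing it multiplies the loss by $1/\zeta$. The next theorem, proved in Appendix~\ref{app:lower}, makes this precise.

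\begin{theorem}[Lower bound under full information]\label{thm:lower}
Let $M\ge2$, $T\ge1$ and $0<\zeta\le1/48$. There is a finite family of instances with common $\rho,\gamma,\bar V$, each with margin $\zeta$ and finite support and each satisfying Assumptions~\ref{ass:bind} and~\ref{ass:safe}, with the following property. Suppose a procedure observes $\bm z_1,\dots,\bm z_T$ and outputs a profile $\hat{\bm\rho}$ with $\E S(\hat{\bm\rho})\ge0$ on every instance of the family. Then on some instance
\[
\CH-\E V(\hat{\bm\rho})\ge\frac{M\bar V}{1350}\min\Big\{1,\frac1{\zeta\sqrt T}\Big\}.
\]
\end{theorem}

Given a policy that meets the ROI constraint in expectation, take $\hat{\bm\rho}=\bm\rho_t$ for a uniformly random $t$. Its regret is then at least $T$ times this bound on some instance. Conversely, Theorem~\ref{thm:main} applies when $T\ge(C/\zeta)^2$, and for smaller $T$ zero budgets have regret at most $M\bar VT$. So for $M\ge2$ and $\zeta\le1/48$, over instances that satisfy Assumption~\ref{ass:bind} and have margin at least $\zeta$, the minimax regret under both constraints is
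\[
\Theta\big(M\bar V\min\{T,\sqrt T/\zeta\}\big).
\]

\section{Generalizing to channels that underspend}\label{sec:under}

Without Assumption~\ref{ass:bind}, the Lagrangian of a channel is a difference of concave functions. It can be flat while $V_j$ is strictly concave, and a small bump can then be hidden in many places, as in continuum-armed bandits \citep{kleinberg2004}.

\begin{theorem}[The rate $\sqrt T$ is unattainable]\label{thm:underlower}
Let $M=2$, $\rho=1$, $\gamma=1/2$ and $\bar V=4$. Consider the instances that have finite support, satisfy Assumption~\ref{ass:safe}, and have $\zeta\ge3/16$. Every policy with $\E\sum_t\hat D_t\le\rho T$ on all of them has $\Reg(T)\ge2^{-15}T^{3/5}$ on one of them.
\end{theorem}

For the upper bound we combine optimistic linear programs \citep{agrawal2014} with adaptive refinement of a grid \citep{kleinberg2008}. A cell is split only when $V_j$ is measurably curved near it. We measure curvature by perturbing the budget symmetrically, which cannot raise expected spend because $D_j$ is concave.

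\begin{theorem}[Regret without assumptions on spending]\label{thm:underupper}
There is a policy, given only $M,T,\rho,\gamma$ and $\bar V$, with the following guarantee on every instance with $\zeta>0$. For $T\ge T_0$, its total spend is at most $\rho T$ almost surely, the ROI constraint holds in expectation, and $\Reg(T)\le C'\bar V\,T^{3/5}\log T$. Here $C'$ and $T_0$ depend only on $M$, $\gamma\rho/\bar V$ and $\zeta$.
\end{theorem}
The policy and both proofs are in Appendix~\ref{app:under}.

\section{Additional discussions}\label{sec:disc}

\subsection{Other channel models}
Parts (i)--(iii) of Theorem~\ref{thm:main} use only that mean conversion is continuous and concave and that each channel is charged its full budget. They therefore cover multi-item auctions of any format under Assumption~\ref{ass:bind}, since a channel's problem is still a linear program with the budget on the right-hand side. No monotonicity of marginal values is needed.

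They also cover channels that pace on average, without Assumption~\ref{ass:bind}. We run the algorithm as if every budget were spent, and put $\zeta=\max_{\cX}S/(M\bar V)$. Actual expected spend is no larger, so both constraints hold in expectation for $T\ge(C/\zeta)^2$. By Proposition~\ref{prop:bench}(b), for finite support the regret bound then holds against $\GL$.

\subsection{What remains open}
Section~\ref{sec:under} leaves a factor $\log T$, and does not determine the dependence on $M$ and $\zeta$. Our lower bounds are minimax statements whose instances depend on $T$, so faster rates may be possible on a fixed instance. We have not optimized the absolute constants, which are large. Finally, we rely on separate feedback from each channel, and do not address the general non-separable problem raised in Remark 4.2 of \citet{deng2023}.

\appendix

\section{Proofs for Section~\ref{sec:bench}}\label{app:bench}

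\subsection{Proof of Proposition~\ref{prop:bench}}
(a) Take one channel, $\rho=1$ and $\gamma=1/2$. There is one impression, with cost $2$ and with value $2$ or $4$, each with probability $1/2$. Both assumptions hold, and $V_1(x)=3x/2$ on $[0,1]$. So $\CH=3/2$, and no policy earns more in any period. Buying the whole impression exactly when its value is $4$ has expected spend $1$ and expected conversion $2$. This is optimal for $\GL$, since no value exceeds twice its cost.

(b) $V_j(x)$ is the value of a linear program with right-hand side $x$, so it is continuous and concave. Given an optimal purchase for $\GL$, let $x_j$ be its expected spend in channel $j$. Then $V_j(x_j)$ is at least its expected conversion in that channel. Hence $\bm x$ is feasible for \eqref{eq:convex}, with value at least $\GL$. Conversely, if $\bm x$ is feasible for \eqref{eq:convex}, the channels' purchases have expected conversion $V(\bm x)$ and expected spend at most $B(\bm x)$. They are therefore feasible for $\GL$. \qed

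\section{Proofs for Section~\ref{sec:alg}}\label{app:alg}

\subsection{Proof of Lemma~\ref{lem:sample}}
(a) There are unit vectors $\bm e_1,\dots,\bm e_M\in\R^7$ with
\[
\Big\|\sum_j\sigma_j\bm e_j\Big\|=\Big(2\max_j\sigma_j-\sum_j\sigma_j\Big)_+ .
\]
Indeed, if the largest $\sigma_j$ is at least the sum of the others, point its vector against all the others. Otherwise the $\sigma_j$ are the side lengths of a closed planar polygon. The last two constraints defining $\cQ$ say that this norm is at most $\rho-B(\bm c)$.

Draw $\bm\omega$ uniformly from the unit sphere of $\R^7$, and set $\rho_j=c_j+\sigma_j\langle\bm\omega,\bm e_j\rangle$. The variable $\langle\bm\omega,\bm e_j\rangle$ has density proportional to $(1-s^2)^2$ on $[-1,1]$, so $\rho_j$ has the required law. Also $\rho_j\ge a_j\ge0$, and $B(\bm\rho)\le B(\bm c)+\|\sum_j\sigma_j\bm e_j\|\le\rho$.

(b) Drop the index $j$. The density of the submitted budget is $p(x)=30(x-a)_+^2(b-x)_+^2/(b-a)^5$. It is continuously differentiable in $(a,b)$, so we may differentiate under the integral. For $a<x<b$,
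\[
-\partial_ap(x)=p(x)\Big(\frac2{x-a}-\frac5{b-a}\Big),\qquad
\partial_bp(x)=p(x)\Big(\frac2{b-x}-\frac5{b-a}\Big).
\]
Both expressions integrate to zero, so we may replace $V_j$ by $V_j-1$ in the derivatives. Since $\E[Y_j\mid\bm\rho]=V_j(\rho_j)$, the estimates are unbiased. Finally, $(b-a)h^-=(1-Y)(5-2/U)$, where $0\le1-Y\le1$ and $5-2/U\le3$. From $\E U^{-1}=5/2$ and $\E U^{-2}=10$ we get $\E(5-2/U)^2=15$. The case of $h^+$ is symmetric. \qed

\subsection{Proof of Lemma~\ref{lem:comp}}
Let $\bm q^*=(\bm c\wedge\bm x^*,\bm c\vee\bm x^*)$, with coordinatewise minimum and maximum. Its center is $(\bm c+\bm x^*)/2\in\cX$. For this box, $b_j+\sum_{i\ne j}a_i$ is at most $B(\bm x^*)$ if $b_j=x_j^*$, and at most $B(\bm c)$ otherwise. So $\bm q^*\in\cQ$. The box with offsets $\bm y$ is $(\bm q_k+\bm q^*)/2$, and $\bm y>\bm0$. Hence $\bm y\in\cU$.

Each $V_j$ lies above its chords and $\E U=1/2$, so $L(\bm q^*,\lambda)\ge\frac12L(\bm c,\lambda)+\frac12L(\bm x^*,\lambda)$. By concavity and $L(\bm c,\lambda)\ge L(\bm q_k,\lambda)$, every $\lambda\in\Lambda$ satisfies
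\[
L(\bm y,\lambda)\ge\tfrac34L(\bm q_k,\lambda)+\tfrac14L(\bm x^*,\lambda)\ge P^*-\tfrac34G(\bm q_k).
\]
For the divergence, every ratio $y_i/w_{1,i}$ is at least $1/256$, and these $2M$ ratios sum to $M/128+\Psi(\bm q_k)/256$. Thus $\Delta(\bm y,\bm w_1)\le\Psi(\bm q_k)/256+2M\log256$, and $2\log256<12$. \qed

\subsection{Proof of Lemma~\ref{lem:epoch}}
Write $n=n_k$ and $\Delta_t=\Delta(\bm y,\bm w_t)$, with $\bm y$ from Lemma~\ref{lem:comp}. Let $\E_t$ be the expectation given the history before step $t$.

\textbf{Step 1: one update.} The optimality condition in line 5 and the three-point identity for Bregman divergences give
\[
\Delta(\bm y,\bm u_t)\le\Delta_t+\eta\lambda_t\gamma\big(B(\bm y)-B(\bm u_t)\big).
\]
Put $s_i=\eta u_{t,i}g_{t,i}$. We have $\alpha+\lambda_t\le2$, and the two offsets of a channel sum to the width of its interval. So Lemma~\ref{lem:sample}(b) gives $s_i\le6\eta\le1/2$ and $\E_t\sum_is_i^2\le60M\eta^2$. In particular $0<w_{t+1,i}\le2u_{t,i}$. Since $-s-\log(1-s)\le s^2$ for $s\le1/2$,
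\[
\Delta_{t+1}-\Delta(\bm y,\bm u_t)=-\eta\langle\bm g_t,\bm y\rangle-\sum_i\log(1-s_i)\le-\eta\langle\bm g_t,\bm y-\bm u_t\rangle+\sum_is_i^2 .
\]
Now $\E_t\bm g_t=(\alpha+\lambda_t)\nabla V(\bm u_t)$, where the gradient is taken in the offsets, and $V$ is concave. Also $L=(\alpha+\lambda)V-\lambda\gamma B$. Adding the two displays gives
\begin{equation}\label{eq:step}
\E_t\Delta_{t+1}\le\Delta_t-\eta\big(L(\bm y,\lambda_t)-L(\bm u_t,\lambda_t)\big)+60M\eta^2 .
\end{equation}

\textbf{Step 2: summing.} The multipliers follow projected gradient descent with step $\eta/M$ on an interval of length at most one, and $|\hat S_t|\le M$. The standard bound \citep{zinkevich2003} gives, on every sample path and for all $\tau\le n$ and $\lambda\in\Lambda$,
\[
\sum_{t\le\tau}(\lambda_t-\lambda)\hat S_t\le\frac M{2\eta}+\frac{\eta Mn}2\le7M\sqrt n .
\]
Sum \eqref{eq:step} up to $\tau$ and divide by $\eta$. Use $\E_t\hat L_t(\lambda_t)=L(\bm u_t,\lambda_t)$, $60M\eta n=5M\sqrt n$, and Lemma~\ref{lem:comp}. This yields
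\begin{align}
12\sqrt n\,\E\Delta_{\tau+1}+\E\Big[\tau P^*-\min_{\lambda\in\Lambda}\sum_{t\le\tau}\hat L_t(\lambda)\Big]
&\le\tfrac34nG(\bm q_k)+12\sqrt n\,\Delta_1+12M\sqrt n\notag\\
&\le\tfrac34W_k+156M\sqrt n .\label{eq:key}
\end{align}
As $\Delta_{\tau+1}\ge0$, this proves the first claim.

\textbf{Step 3: the new gap.} Fix a deterministic $t\le n$, and let $\bar{\bm u}_t$ be the average of $\bm u_1,\dots,\bm u_t$. The martingale $\sum_{s\le t}(\hat S_s-S(\bm u_s))$ has expected absolute value at most $M\sqrt n$, and $\sum_{s\le t}(\hat V_s-V(\bm u_s))$ has mean zero. By concavity,
\[
\E\min_{\lambda\in\Lambda}\sum_{s\le t}\hat L_s(\lambda)\le t\,\E\min_{\lambda\in\Lambda}L(\bar{\bm u}_t,\lambda)+M\sqrt n .
\]
Set $\Gamma=\frac34W_k+157M\sqrt n$. Then \eqref{eq:key} gives $12\sqrt n\,\E\Delta_{t+1}+t\,\E G(\bar{\bm u}_t)\le\Gamma$. Both terms are nonnegative, so
\begin{equation}\label{eq:two}
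n\,\E G(\bm q_{k+1})\le\Gamma,\qquad\E\Delta_{t+1}\le\frac\Gamma{12\sqrt n}\quad\text{for all }t\le n .
\end{equation}

\textbf{Step 4: the new widths.} The inequality $r-1-\log r\ge r/2-\log2$ and the bound $w_{t+1,i}\le2u_{t,i}$ imply
\[
\sum_i\frac{y_i}{u_{t,i}}\le2\sum_i\frac{y_i}{w_{t+1,i}}\le4\Delta_{t+1}+6M .
\]
Let $\bm c',\bm\sigma'$ be the center and half-widths of $\bm q_{k+1}$, and let $\bar{\bm u}=\bar{\bm u}_n$. Then $|c_j'-c_j|\le\sigma_j'$ and $\sigma_j'\ge\bar u_j^\pm/2$. Also, $|x_j^*-c_j|$ is at most $2y_j^+$ or at most $2y_j^-$. By convexity of $1/u$,
\[
\Psi(\bm q_{k+1})\le M+4\sum_i\frac{y_i}{\bar u_i}\le M+\frac4n\sum_{t\le n}\sum_i\frac{y_i}{u_{t,i}} .
\]
With \eqref{eq:two} we get $\E\Psi(\bm q_{k+1})\le4\Gamma/(3\sqrt n)+25M$. Finally, $n_{k+1}\le8n/7$, so
\[
\E W_{k+1}\le\frac87\Big(\Gamma+\frac\Gamma{12}+\frac{25}{16}M\sqrt n\Big)\le\frac{13}{14}W_k+200M\sqrt n .
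\]
\qed

\subsection{Proof of Proposition~\ref{prop:ima}}
Let the procedure continue past step $N$, so that every $W_k$ is defined. Let $I_k$ indicate that the first step of epoch $k$ is among the first $N$ steps. Then $I_k$ is known at the start of epoch $k$, $I_{k+1}\le I_k$, and $I_k=0$ for all large $k$. Put
\[
A=\E\sum_kI_k\sqrt{n_k},\qquad\Omega=\E\sum_kI_kW_k .
\]
Both are finite, by Lemma~\ref{lem:epoch} and induction.

A minimum of a sum is at least the sum of the minima. Applying the first claim of Lemma~\ref{lem:epoch} to each epoch therefore bounds the left-hand side of the proposition by $\frac34\Omega+156MA$. The second claim gives
\[
\Omega\le W_1\E I_1+\sum_k\E[I_kW_{k+1}]\le W_1\E I_1+\tfrac{13}{14}\Omega+200MA .
\]
Since $-M\le L\le2M$, we have $G(\bm q_1)\le3M$. The first box has $c_j=\sigma_j=\rho/(2M)$, so $\Psi(\bm q_1)\le3M$. Hence $W_1\le22M$, and $\Omega\le14\cdot222\,MA$.

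For $n\ge7$ we have $\lfloor8n/7\rfloor\ge14n/13$, so the $n_k$ grow geometrically. The last epoch with $I_k=1$ has $n_k\le7N$. Thus $A\le\sqrt7\,(1-\sqrt{13/14})^{-1}\,\E\sqrt N$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Part (i) follows from Lemma~\ref{lem:sample}(a), and in the safe version from $M\underline\rho\le\rho$ for $T\ge3$. The claims about $\bar{\bm\rho}$ follow from the cumulative claims, because $V$ and $S$ are concave. We take $C=96C_0$. We may assume $\zeta\sqrt T\ge1$, since otherwise (ii) follows from $\Reg(T)\le MT$ and (iii) is vacuous. Put $\xi=M\zeta=\max_{\cX}S$, and note that $H\ge16M$.

We treat both versions together. In the safe version we take $T$ so large that $\underline\rho\le\tilde\rho$, so that each safe period has surplus at least $M\beta\underline\rho>0$. The data are i.i.d., so we may give each copy of IMA, and the safe periods, a separate independent stream of data. The number of steps of each copy is then a stopping time to which Proposition~\ref{prop:ima} applies. In Steps 1--3 we fix a cycle and condition on the history at its start.

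\textbf{Step 1: the reserve stage.} Here $P^*=\xi$. Let $N$ be the number of steps of the copy, so that $N=\tau$ if the stage is completed. Index these steps consecutively, and define
\[
Z_n=\sum_{t\le n}\big(\hat S_t-S(\bm u_t)\big),\qquad F=\sum_{t\le N}\big(\xi-S(\bm u_t)\big)+\max_{n\le N}|Z_n| .
\]
The terms $\xi-S(\bm u_t)$ are nonnegative. Hence the surplus of the copy after $n\le N$ steps is at least $\xi n-F$. Proposition~\ref{prop:ima} and Doob's inequality give
\begin{equation}\label{eq:F}
\E F\le(C_0+2)M\sqrt{\E N}\le3H/16 .
\end{equation}
The copy's final surplus is at most $2H+M$. So $\xi N\le2H+M+F$, and
\begin{equation}\label{eq:N}
\E N\le3H/\xi .
\end{equation}

At the start of the stage, and after any safe period, $Q\le2M$. So if the stage is completed, a block of consecutive steps of the copy earns at least $2H-2M$. In particular $\tau\ge H/M$, and the weight $\alpha=H/(4M\tau)$ lies in $(0,1]$. If moreover $\tau<H/(2\xi)$, the conditional means contribute at most $H/2$ to this block, which forces $\max_{n\le\tau}|Z_n|\ge H/2$. By the Kolmogorov--Doob inequality,
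\begin{equation}\label{eq:short}
\Prob\Big(\text{the stage is completed with }\tau<\frac H{2\xi}\Big)\le\frac{M^2H/(2\xi)}{(H/2)^2}=\frac1{8C_0\zeta\sqrt T}\le\frac18 .
\end{equation}

\textbf{Step 2: the spend stage.} Condition also on the history at the start of this stage. Let $N'$, $V'$ and $S'$ be its length, total conversion and total surplus. An optimal solution of \eqref{eq:convex} shows that $P^*\ge\alpha\,\CH$. Writing $(S')_-=\max\{-S',0\}$, Proposition~\ref{prop:ima} gives
\begin{equation}\label{eq:spend}
\alpha\,\E[N'\,\CH-V']+\E(S')_-\le C_0M\sqrt T=H/16 .
\end{equation}
So the expected regret of the stage is at most $H/(16\alpha)=M\tau/4$. Each step of the reserve stage has regret at most $M$. By \eqref{eq:N}, the expected regret of the cycle, apart from safe periods, is at most $\frac54M\cdot3H/\xi\le4H/\zeta$.

\textbf{Step 3: the chance of another cycle.} Since $\xi>0$, strong duality for \eqref{eq:convex} gives $\nu\ge0$ with $V+\nu S\le\CH$ on $\cX$. Evaluating at a maximizer of $S$ shows $\nu\le M/\xi=1/\zeta$. It follows that
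\[
\E[N'\,\CH-V']\ge\nu\,\E S'\ge-\E(S')_-/\zeta .
\]
If $\tau\ge H/(2\xi)$, then $\alpha\le\zeta/2$, and \eqref{eq:spend} gives $\E(S')_-\le H/8$. A new cycle starts only if $S'<-H$, which then has probability at most $1/8$. Together with \eqref{eq:short}, each cycle is followed by another with conditional probability at most $1/4$. The expected number of cycles is therefore at most $4/3$. The expected regret outside safe periods is at most $16H/(3\zeta)$, which is less than $6H/\zeta=CM\sqrt T/\zeta$. This proves (ii).

\textbf{Step 4: ROI in expectation.} Consider the version without safe periods. The total surplus is the sum of the final values of the accounts. An account ends at $H-M$ or more if its reserve stage is completed, and at $-F$ or more otherwise. By \eqref{eq:N}, the first reserve stage is incomplete with probability at most $3H/(\xi T)$. This is at most $1/2$ when $\zeta\sqrt T\ge C$. By \eqref{eq:F},
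\[
\E\sum_{t\le T}\hat S_t\ge\frac{H-M}2-\frac43\cdot\frac{3H}{16}\ge0 .
\]
This proves (iii).

\textbf{Step 5: the safe version.} A step of IMA is taken only when $Q\ge\gamma\rho$, and it loses at most $\gamma\rho$. Safe periods lose nothing. So no account is ever negative, and $\sum_{s\le t}\hat S_s\ge0$ for all $t$.

After the last safe period of a cycle we have $Q\le2M$, while the surplus of the copy is at least $-F$. So the safe periods of the cycle earn at most $2M+F$ in total, and there are at most $(2M+F)/(M\beta\underline\rho)$ of them. For a fixed instance, \eqref{eq:N} and the first inequality in \eqref{eq:F} give $\E F=O(T^{1/4})$. Safe periods therefore add $O(T^{1/4}\log T)$ to the regret. For large $T$ this is less than the slack $2H/(3\zeta)$ left in Step 3. This proves (iv). \qed

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}
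\textbf{The instances.} Let $\delta=3\zeta\le1/16$ and $\epsilon=\min\{\delta,1/(5\sqrt T)\}$. Set $\gamma=1$, $\rho=2M$ and $\bar V=3$. Arrange the channels in pairs. In each pair one channel is \emph{good} and the other is \emph{bad}, and the family consists of all such labelings. Each paired channel has three impressions:
\begin{enumerate}
\item cost $\delta$ and value $2\delta$;
\item cost $1$ and value $1/2$ or $3/2$, independently across channels, with mean $1-2\delta$ if the channel is good and $1-2\delta-\epsilon$ if it is bad;
\item cost $2M$ and value $1$.
\end{enumerate}
If $M$ is odd, the unpaired channel has the same first and third impressions. Its second impression has cost $1/2$ and value $(1-2\delta)/2$.

In every realization the impressions are bought in the listed order. Both assumptions hold, and conversions are at most $3$. Only the first impressions have mean value above cost, so the margin is $M\delta/(3M)=\zeta$.

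\textbf{Reduction to testing.} Let $\bm x^\circ$ buy all first impressions and the second impressions of all channels that are not bad. Then $\bm x^\circ\in\cX$ and $S(\bm x^\circ)=0$, so $\CH\ge V(\bm x^\circ)=B(\bm x^\circ)$.

Put $p=1-2\delta-\epsilon/2$. The profile $\bm x^\circ$ buys exactly the impressions whose mean value exceeds $p$ times their cost. For a paired channel $j$, let $\theta_j$ indicate that it is good, and let $f_j\in[0,1]$ be the fraction of its second impression bought with budget $\hat\rho_j$. Then
\[
(V-pB)(\bm x^\circ)-(V-pB)(\hat{\bm\rho})\ge\frac\epsilon2\sum_{j\text{ paired}}|f_j-\theta_j| .
\]
The ROI constraint gives $\E(V-pB)(\hat{\bm\rho})\ge(1-p)\E V(\hat{\bm\rho})$. Since $1-p\le5\delta/2$, we obtain
\begin{equation}\label{eq:test}
\CH-\E V(\hat{\bm\rho})\ge\frac\epsilon{5\delta}\sum_{j\text{ paired}}\E|f_j-\theta_j| .
\end{equation}

\textbf{Testing.} Swapping the labels in one pair changes two Bernoulli parameters in $[5/16,1/2]$ by $\epsilon$ each. The Kullback--Leibler divergence between the two laws of $\bm z_1,\dots,\bm z_T$ is thus at most $10T\epsilon^2\le2/5$. By Pinsker's inequality their total variation distance is at most $1/2$. So $\E|f_j-\theta_j|\ge1/4$ on average over the family. At least $2M/3$ channels are paired. Hence on some instance the right-hand side of \eqref{eq:test} is at least
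\[
\frac{M\epsilon}{30\delta}=\frac{M\bar V}{90}\min\Big\{1,\frac1{15\zeta\sqrt T}\Big\},
\]
which implies the claim. \qed

\section{Proofs for Section~\ref{sec:under}}\label{app:under}

\subsection{Proof of Theorem~\ref{thm:underlower}}
\textbf{The instances.} Let $K=\max\{8,\lceil T^{1/5}\rceil\}$ and $h=1/(2K)$. Put $p_k=1-(k-1)h$ for $k\in[2K]$. Channel 2 has one impression, of cost $1$ and value $2$. Channel 1 has two equally likely kinds of period.
\begin{itemize}
\item In a \emph{thin} period it has one impression, whose cost and value both equal a uniform element of $\{h,2h,\dots,1\}$.
\item In a \emph{thick} period it has a free impression with a random value $X\in[0,1]$. It also has $2K$ impressions of cost $h$, with value-to-cost ratios $s_1>\dots>s_{2K}$.
\end{itemize}
In instance $0$ we set $s_k=2+p_k$. In instance $i\in[K]$ we add $h/4$ to $s_{2i-1}$ and subtract $h/4$ from $s_{2i}$, which keeps the order. This raises the conversion in thick periods by a tent function $b_i(x)$ of height $h^2/4$, supported on $J_i=((2i-2)h,2ih)$. Conversions are at most $4$. All ratios are at least $1$, so Assumption~\ref{ass:safe} holds and every profile meets the ROI constraint. Channel 2 alone shows that $\zeta\ge3/16$.

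On $((k-1)h,kh)$ we have $V_1'=(p_k+s_k)/2$ and $D_1'=(p_k+1)/2$. Hence in instance $i$,
\[
V_1(x)-2D_1(x)=\tfrac12\E X+\tfrac12b_i(x).
\]
Take $x_1$ at the peak of $b_i$ and $x_2=1-D_1(x_1)$. This shows $\CH\ge2+\frac12\E X+h^2/8$. Let $N_i$ count the periods with $\rho_{1,t}\in J_i$. A policy with expected spend at most $T$ has expected conversion at most $2T+\frac T2\E X+\frac{h^2}8\E_iN_i$. So, whatever the law of $X$,
\begin{equation}\label{eq:bump}
\Reg(T)\ge\frac{\E_i[T-N_i]}{32K^2}\quad\text{in instance }i .
\end{equation}

\textbf{Hiding the bump.} First give $X$ the density $\phi(y)=2\sin^2(\pi y)$ on $[0,1]$. Choose $i$ with $\E_0N_i\le T/K$, and set $m=\lfloor4T/K\rfloor\le T/2$. By Markov's inequality, $\Prob_0(N_i\le m)\ge3/4$.

We may reveal the kind of each period to the policy, since this only adds information. Instances $0$ and $i$ then give identically distributed feedback, except in thick periods with $\rho_{1,t}\in J_i$. In those periods the conversion is shifted by some $b\le h^2/4$. We have
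\[
\int\big(\sqrt{\phi(y)}-\sqrt{\phi(y-b)}\big)^2dy\le b^2\int\big((\sqrt\phi)'\big)^2=\pi^2b^2 .
\]
So for each visit to $J_i$, the two conditional laws of the feedback have Hellinger affinity at least $1-\pi^2h^4/32$.

Stop the transcript just before the feedback of the $(m+1)$st visit. The stopped transcript determines whether $N_i\le m$. By backward induction over the periods, its two laws have affinity at least $(1-\pi^2h^4/32)^m$. Total variation distance is at most $\sqrt{2(1-\text{affinity})}$, which here is at most
\[
\frac{\pi h^2\sqrt m}4\le\frac\pi8\sqrt{\frac T{K^5}}\le\frac12 .
\]
Hence $\Prob_i(N_i\le m)\ge1/4$ and $\E_i[T-N_i]\ge T/8$.

\textbf{Finite support.} Draw $n$ independent values from $\phi$, and let $X$ be uniform on them. With probability at least $1-T^2/n$, no value is selected twice in $T$ periods. So the law of the transcript, averaged over the $n$ values, is within $T^2/n$ in total variation of its law above. For large $n$, some choice of the values therefore gives $\E_i[T-N_i]\ge T/16$. Now apply \eqref{eq:bump} with $K\le8T^{1/5}$. \qed

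\subsection{Proof of Theorem~\ref{thm:underupper}}
Rescale so that $\rho=\bar V=1$. Asymptotic notation refers to $T\to\infty$, with constants depending on $M$, $\gamma$ and $\zeta$. A budget above $1$ is submitted as $1$. This extends $V_j$ and $D_j$ by constants, and they remain concave. Put $\epsilon=T^{-2/5}$ and $\ell=\lceil\log_2T\rceil$.

\textbf{The policy.} Each channel keeps a partition of $[2^{-\ell},1]$ into cells. The initial cells are $[2^{-i},2^{-i+1}]$ for $i\in[\ell]$. A cell of width $w$ has two \emph{arms}, one for each endpoint $e$. Pulling an arm submits $e$ with probability $1/2$, and each of $e\pm w$ with probability $1/4$. Note that $e-w\ge0$. Define
\[
\chi=V_j(e)-\tfrac12\big(V_j(e-w)+V_j(e+w)\big)\ge0 .
\]
The arm has mean conversion $v=V_j(e)-\chi/2$ and mean spend $d\le D_j(e)$. An unbiased estimate of $\chi$ is twice the reported conversion, with a plus sign if $e$ was submitted and a minus sign otherwise. It lies in $[-2,2]$.

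After $n$ pulls of an arm, let $\hat v,\hat d,\hat\chi$ be the three sample means, taken to be zero if $n=0$. Set
\[
r=\epsilon+8\sqrt{\frac{\log T}{\max\{n,1\}}},\qquad\overline v=\hat v+9r,\qquad\underline d=\hat d-2r .
\]
Whenever an arm has $\hat\chi>2r$, replace its cell by the two halves, with fresh arms. In each period, choose a distribution $\pi_j$ over the current arms of each channel by solving
\begin{equation}\label{eq:lp}
\max\ \sum_j\pi_j(\overline v)\quad\text{s.t.}\quad\sum_j\pi_j(\underline d)\le1,\qquad\sum_j\pi_j(\overline v-\gamma\underline d)\ge\kappa .
\end{equation}
Here $\pi_j(\cdot)$ denotes an average under $\pi_j$, and $\kappa$ is fixed below. If \eqref{eq:lp} is infeasible, choose the $\pi_j$ arbitrarily. Then pull an arm drawn from each $\pi_j$. Once the total spend exceeds $T-M$, stop and submit zeros. Total spend is therefore at most $T$.

\textbf{Step 1: the good event.} Each channel creates at most $6T$ arms. By Hoeffding's inequality and a union bound, with probability at least $1-36MT^{-6}$ every estimate is always within $r$ of its mean. The complementary event contributes $o(1)$ to every expectation below. On the good event, every current arm has $\chi\le3r$. Also, a cell is split only if one of its arms has $\chi>r\ge\epsilon$.

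\textbf{Step 2: counting arms.} Consider the cells of width $w=2^{-s}h$ inside an initial cell $[h,2h]$. The sum of $\chi$ over their endpoints telescopes. By monotonicity and concavity it is at most
\[
\tfrac12\big(V_j(h)-V_j(h-w)\big)\le\frac w{2h}=2^{-s-1}.
\]
Each endpoint belongs to at most two such cells, so at most $\min\{2^s,2^{-s}/\epsilon\}$ of them are split. The sum over $s\ge0$ is at most $4\epsilon^{-1/2}$. Hence each channel creates at most $18\ell\epsilon^{-1/2}$ arms.

Let $r_t$ be the sum of the radii $r$ of the $M$ arms pulled in period $t$. An arm pulled $n$ times contributes at most $\epsilon n+24\sqrt{n\log T}$ to $\sum_tr_t$. By the Cauchy--Schwarz inequality,
\[
\sum_tr_t\le R:=C_1MT^{3/5}\log T
\]
for an absolute constant $C_1$. We set $\kappa=(22+6\gamma)R/T$.

\textbf{Step 3: optimism.} Let $x=(1-\theta)a+\theta b$ lie in a current cell $[a,b]$. Use subscripts $a,b$ for its two arms, and write $c(x)=(1-\theta)V_j(a)+\theta V_j(b)$. By concavity, $V_j(x)$ lies below the extensions of the two neighboring chords of the same width. This says
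\[
V_j(x)\le c(x)+2\theta\chi_a\qquad\text{and}\qquad V_j(x)\le c(x)+2(1-\theta)\chi_b .
\]
Averaging with weights $1-\theta$ and $\theta$, and using $v=V_j(e)-\chi/2$ and $\chi\le3r$, gives
\[
V_j(x)\le(1-\theta)\big(v_a+\tfrac52\chi_a\big)+\theta\big(v_b+\tfrac52\chi_b\big)\le(1-\theta)\overline v_a+\theta\overline v_b .
\]
By concavity of $D_j$ and $r\ge1/T$,
\[
D_j(x)\ge(1-\theta)d_a+\theta d_b\ge(1-\theta)\underline d_a+\theta\underline d_b+1/T .
\]
Raising a budget below $2^{-\ell}$ to $2^{-\ell}$ does not lower conversion, and it raises spend by at most $1/T$. So for every $x\in[0,1]$ some $\pi_j$ has $\pi_j(\overline v)\ge V_j(x)$ and $\pi_j(\underline d)\le D_j(x)$.

Apply this to an optimal profile for \eqref{eq:ch} and to a profile attaining the margin. For large $T$ we have $\kappa\le M\zeta$. Mix the two resulting solutions, with weight $\kappa/(M\zeta)$ on the second. This shows that \eqref{eq:lp} is feasible, with value at least $\CH-\kappa/\zeta$.

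\textbf{Step 4: conclusion.} Let $N$ be the number of periods before the policy stops. We have $\overline v\le v+10r$ and $\underline d\ge d-3r$. So for $t\le N$, as long as all estimates have been accurate,
\[
\E_t\hat V_t\ge\CH-\frac\kappa\zeta-10\E_tr_t,\qquad\E_t\hat D_t\le1+3\E_tr_t,\qquad\E_t\hat S_t\ge\kappa-(10+3\gamma)\E_tr_t .
\]
If $N<T$, then $\sum_{t\le N}\hat D_t>T-M$. The martingale part of this sum has expected absolute value at most $M\sqrt T$. Hence
\[
\E[T-N]\le M+3R+M\sqrt T+o(1)=O(R),
\]
and $\E N\ge T/2$ for large $T$. Periods after $N$ have nonnegative conversion and surplus. Therefore, for large $T$,
\[
\E\sum_{t\le T}\hat S_t\ge\frac{\kappa T}2-(10+3\gamma)R-o(1)=R-o(1)\ge0,
\]
and
\[
\Reg(T)\le\frac{\kappa T}\zeta+10R+M\,\E[T-N]+o(1)=O(T^{3/5}\log T).
\]
\qed

\end{document}
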